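\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\slashed{D}}
\def\Sp{\slashed{S}}
\def\cl{\mathfrak{cl}}
\def\cZ{\mathcal{Z}}
\def\cC{\mathcal{C}}
\def\rd{\mathrm{d}}
\def\odd{\mathrm{odd}}

\title{Tunneling between vortices and the low energy spectrum of Jackiw--Rossi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Jackiw--Rossi operator $\D+t\mathcal A_\Phi$ on a complete surface as $t\to\infty$, allowing the zeros of $\Phi$ to be arbitrarily degenerate. We count its exponentially small eigenvalues. For generic $|\Phi|$ we show that their exponents are the successive costs of optimally matching vortices with antivortices in the metric $|\Phi|^2g$. Examples show that this law can fail in nongeneric situations, and that the rest of the spectrum need not stay away from zero.
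\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The operator of Jackiw and Rossi \cite{JR} couples a two-dimensional Dirac fermion to a superconducting order parameter $\Phi$ through a conjugate linear term. A zero $x$ of $\Phi$ of degree $k(x)$ binds $|k(x)|$ Majorana modes. When zeros of both signs are present, tunneling can move these modes away from zero energy.

Nagy \cite[Theorem 3.4]{N} studied $H_t=\D+t\mathcal A_\Phi$ on complete surfaces. He assumes that at each zero the leading Taylor term of $\Phi$ has an isolated zero; in his model problem one monomial of this term dominates the others. He shows that $\sum|k(x)|$ eigenvalues stay bounded as $t\to\infty$, while the rest of the spectrum grows like a power of $t$.

\smallskip

In this paper we remove all hypotheses on the form of the zeros, and we determine the size of the low eigenvalues. Our main result is Theorem \ref{thm:main}. It says that exactly $\sum|k(x)|$ eigenvalues are exponentially small. Apart from the zero modes forced by the index, they come in pairs $\pm\lambda_j$, with $\lambda_1\geq\lambda_2\geq\dots\geq0$. Let $W_j$ be the least total length, in the metric $|\Phi|^2g$, of $j$ curves joining vortices to antivortices, where each zero $x$ is used at most $|k(x)|$ times. We prove that
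\[
\lambda_1\cdots\lambda_j\leq e^{-tW_j+o(t)}
\]
always holds. If the minimizing curves form no cycles, which is the generic case, then this is sharp:
\[
\lim_{t\to\infty}\tfrac1t\log\lambda_j=-(W_j-W_{j-1}).
\]
On a simply connected surface with total degree zero, the bound on the product of all the $\lambda_j$ is sharp with no genericity assumption.

Two natural strengthenings are false. The limit formula does not hold for every $\Phi$, even on the sphere. Also, Nagy's spectral gap does not extend to all isolated zeros: the polynomial $\Phi=(x+iy^2)^2$ has degree zero, yet $H_t$ has spectrum within $e^{-ct^{1/6}}$ of the origin.

\smallskip

Spectral separation for concentrating Dirac operators was proved under nondegeneracy assumptions by Prokhorenkov and Richardson \cite{PR} and by Maridakis \cite{M}. Exponential decay of eigenspinors appears in \cite{M,P}. The splitting for two Majorana vortices was computed in the physics literature \cite{CLGD}. The closest rigorous result on exponents that we know of is the Arrhenius law of Le Peutrec, Nier, and Viterbo \cite{LNV} for Witten Laplacians of non-Morse functions. On surfaces it concerns the special case $\Phi=\rd h$, and it relies on the deformed de Rham complex, which has no counterpart for general $\Phi$.

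The upper bounds use Agmon estimates and an interaction matrix, following \cite{HS,S}, in the form of a Grushin problem \cite{SZ}. The main work is in the lower bounds, where we use no WKB expansion. Instead we show that $\frac1t\log|f|$ has a Lipschitz limit with the sharp constant, and then we rule out cancellation by counting the zeros of $f$. The first step resembles energy identities in micromagnetics \cite{RS}. The second adapts the automatic transversality argument of \cite{HLS}, and the parity count in it is an analogue of Kasteleyn's sign rule \cite{K}. The numbers $W_j$ are partial versions of the minimal connections of \cite{BCL}.

\subsection*{Organization of the paper:} Section \ref{sec:setup} fixes notation and proves the basic estimate. Section \ref{sec:model} treats a single zero. Section \ref{sec:main} contains the main theorem. In Section \ref{sec:app} we prove genericity, recover the polynomial gap for homogeneous zeros, and give the counterexamples.

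\section{Jackiw--Rossi operators on surfaces}\label{sec:setup}

Let $(X,g)$ be a connected, complete, oriented Riemannian surface. Let $\Sp=\Sp^+\oplus\Sp^-$ be a spin$^{\rm c}$ spinor bundle with a compatible connection $\nabla$. We normalize Clifford multiplication by $\cl(\xi)^2=-|\xi|^2$, and by $\cl(*\xi)=i\,\cl(\xi)$ on $\Sp^+$. We regard $\Phi$ as a smooth conjugate linear map $A:\Sp^+\to\Sp^-$, with $|Af|=|\Phi||f|$, and set
\[
D_t=\D+tA:\Gamma(\Sp^+)\to\Gamma(\Sp^-),\qquad H_t=\begin{pmatrix}0&D_t^*\\D_t&0\end{pmatrix}.
\]
On the flat plane, $D_tf=(\partial_x+i\partial_y)f+t\Phi\bar f$. Inner products and dimensions are real, and $\|\cdot\|_S$ is the $L^2$ norm over $S$. By completeness, $H_t$ is essentially self-adjoint on compactly supported spinors \cite{Ch}.

Let $\cZ$ be the zero set of $\Phi$. We assume throughout:
\begin{enumerate}
\item[\textbf{B1:}] $\cZ$ is finite and nonempty.
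\item[\textbf{B2:}] Outside a compact set, $|\Phi|\geq c>0$ and $|\nabla\Phi|\leq C|\Phi|^2$.
\end{enumerate}
When $\Phi$ has a zero, these follow from A2--A4 of \cite{N}. We do not need the curvature bound A1 or the normal form A5.

Let $k(x)$ be the winding number of $\Phi$ at $x\in\cZ$, and put $k(S)=\sum_{x\in\cZ\cap S}k(x)$. The letter $p$ denotes a \emph{vortex} ($k>0$), and $q$ an \emph{antivortex} ($k<0$). Set
\[
N_+=\sum_pk(p),\qquad N_-=\sum_q|k(q)|,\qquad n=\min(N_+,N_-).
\]
After reversing the orientation, $D_t^*$ is an operator of the same type as $D_t$, with all degrees negated. We call this \emph{duality}.

Let $d_\Phi$ be the length metric of $|\Phi|^2g$. It induces the topology of $X$, and its closed balls are compact. So any two points are joined by a minimizing geodesic, which is smooth away from $\cZ$. A \emph{weight} is a bounded function $\psi$ that is $1$-Lipschitz for $d_\Phi$; equivalently, it is bounded and locally Lipschitz with $|\rd\psi|\leq|\Phi|$ almost everywhere. In our estimates, terms $o(t)$ may depend on the geometric data and on a weight, but not on the spinor. If $D_tf=0$ on a neighborhood $O$ of a compact set $K$, then elliptic estimates on balls of radius $1/t$ give
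\begin{equation}\label{eq:pointwise}
\sup_Ke^{t\psi}|f|\leq Ct\,\|e^{t\psi}f\|_O.
\end{equation}

\smallskip

A \emph{domain} is a compact connected subsurface $S\subset X$ whose boundary is smooth, possibly empty, and disjoint from $\cZ$. Let $\Lambda\subset\Sp^+|_{\partial S}$ be a real line subbundle, with Maslov index $\mu$. If $\partial S=\emptyset$, then $\mu=2\deg\Sp^+$. We use two standard facts; see \cite[Theorem C.1.10]{MS} and \cite{HLS,W}.
\begin{enumerate}
\item[\textbf{F1:}] On $L^2_1$ sections with boundary values in $\Lambda$, the operator $D_t$ is Fredholm of index $\chi(S)+\mu$, for every $t$. Elliptic regularity holds, and the cokernel is the kernel of the adjoint boundary value problem.
\item[\textbf{F2:}] Let $F\not\equiv0$ be smooth, with boundary values in $\Lambda$ and $|\D F|\leq K|F|$ for some constant $K$. Then its zeros are isolated and have positive orders, and $\mu$ is twice the number of interior zeros plus the number of boundary zeros, counted with order.
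\end{enumerate}

Away from $\cZ$ let $J=A/|\Phi|$. For a unit covector $\xi$, the map $J^{-1}\cl(\xi)$ is a conjugate linear isometry of the line $\Sp^+$, so it is a reflection. With $\nu$ the outward conormal, the \emph{bag condition}
\[
\cl(\nu)f=Jf\quad\text{on }\partial S
\]
therefore defines a real line bundle $\Lambda$. The adjoint condition is spanned by $iJf$, for $f\in\Lambda$, and is the bag condition of $D_t^*$.

In local frames the bag condition says that $f^2$ is a nonnegative multiple of $\Phi/\nu$. By the Poincar\'e--Hopf theorem,
\begin{equation}\label{eq:maslov}
\mu=k(S)-\chi(S),
\end{equation}
so the bag problem has index $k(S)$. Call a boundary circle \emph{odd} if $\Lambda$ is nonorientable along it, and let $\odd(S)$ be the number of odd circles. A circle that bounds a disc $V$, on either side, is odd exactly when $k(V)$ is even.

\begin{lemma}\label{lem:agmon}
Let $S$ be $X$ or a domain. Let $f$ be smooth and compactly supported, and satisfy the bag condition on $\partial S$.
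\begin{enumerate}
\item For every locally Lipschitz $\omega\geq0$ that vanishes near $\cZ$,
\begin{equation}\label{eq:mult}
\int_S\Big[\Big(t|\Phi|-\frac{|\nabla\Phi|}{|\Phi|}\Big)\omega-\frac12|\rd\omega|\Big]|f|^2\leq\int_S\omega|f||D_tf|.
\end{equation}
\item Given $\delta>0$ and a neighborhood $O$ of $\cZ$, there are a smaller neighborhood $O'$ and a constant $C$ such that, for large $t$ and all weights with $|\rd\varphi|\leq(1-\delta)|\Phi|$,
\begin{equation}\label{eq:agmon}
\|e^{t\varphi}f\|_{S\setminus O}\leq Ct^{-1/2}\big(\|e^{t\varphi}D_tf\|_{S\setminus O'}+\|e^{t\varphi}f\|_{S\cap O}\big).
\end{equation}
\item If $S$ is a domain without zeros, then its bag problem is bijective for large $t$, and $\|e^{t\psi}f\|\leq e^{o(t)}\|e^{t\psi}D_tf\|$ for every weight $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a vector field $Y$ by $\xi(Y)=\langle\cl(\xi)f,Jf\rangle$. Then $|Y|=|f|^2$, and $\nu(Y)=|f|^2$ on $\partial S$. Since reflections are symmetric,
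\[
\langle D_tf,Jf\rangle=t|\Phi||f|^2+\tfrac12\operatorname{div}Y-\tfrac12\sum_i\langle\cl(e^i)f,(\nabla_iJ)f\rangle,
\]
and $|\nabla J|\leq|\nabla\Phi|/|\Phi|$. Multiply by $\omega$ and integrate. The boundary term is nonnegative, which gives (1).

For (2), take $\omega=\zeta^2e^{2t\varphi}$, where the cutoff $\zeta$ vanishes on $O'$ and equals $1$ outside $O$. On the support of $\zeta$ we have $|\Phi|\geq c$ and $|\nabla\Phi|/|\Phi|\leq C|\Phi|$, by B2. So for large $t$,
\[
c't\|\zeta e^{t\varphi}f\|^2\leq C\|e^{t\varphi}f\|^2_{S\cap O}+\|\zeta e^{t\varphi}f\|\,\|\zeta e^{t\varphi}D_tf\|,
\]
and (2) follows. For (3), apply (2) with $O\cap S=\emptyset$ and $\varphi=(1-\delta)\psi$, where $\delta$ is arbitrary, and use that the index is zero.
\end{proof}

\section{The model case}\label{sec:model}

Fix disjoint, closed coordinate discs $B_x$ centered at the zeros. We write $B_r(x)$ for the coordinate disc of radius $r$. The next lemma is a quantitative form of the similarity principle \cite{V}.

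\begin{lemma}\label{lem:disc}
Let $B$ be a closed coordinate disc centered at $x$.
\begin{enumerate}
\item Let $\Lambda$ have negative Maslov index on $\partial B$. If $f$ is smooth, has boundary values in $\Lambda$, and $D_tf$ is supported in $B_r(x)$, then
\[
\|f\|_{B_r(x)}\leq Ce^{Ct\sqrt r}\|D_tf\|,
\]
with $C$ independent of $r$ and $t$.
\item If $D_tf=0$ on $B$ and $B_r(y)\subset B$, then $\frac1t\log|f(y)|$ is at most the mean of $\frac1t\log|f|$ over $B_r(y)$, plus $C\sqrt r+C/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a real $1$-form $\beta$ by
\begin{equation}\label{eq:beta}
\cl(\beta)f=Af,
\end{equation}
with $\beta=0$ where $f=0$. Then $|\beta|\leq|\Phi|$. By the Hodge decomposition on the disc, $\beta=\rd w_1+*\rd w_2$, with $w_2=0$ on $\partial B$ and $w_1(x)=0$. The function $w=w_1+iw_2$ is bounded in $L^4_1\subset C^{1/2}$, independently of $f$ and $t$, and
\[
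\D(e^{tw}f)=e^{tw}D_tf.
\]
In (1), $e^{tw}f$ has boundary values in $\Lambda$. On such sections $\D$ is Fredholm and injective, by F1 and F2. Hence $\|e^{tw}f\|\leq C\|e^{tw}D_tf\|$, and $|w_1|\leq C\sqrt r$ on $B_r(x)$. In (2), $e^{tw}f$ is holomorphic, so $tw_1+\log|f|$ is subharmonic up to a fixed smooth function.
\end{proof}

\begin{theorem}\label{thm:model}
Let $x\in\cZ$. The bag problem for $D_t$ on $B_x$ has a kernel of dimension $\max(k(x),0)$ and a cokernel of dimension $\max(-k(x),0)$. For $f$ orthogonal to the kernel, $\|f\|\leq e^{o(t)}\|D_tf\|$.
\end{theorem}

\begin{proof}
An operator and its adjoint have the same nonzero singular values, so by duality we may assume $k(x)\leq0$. Then $\mu=k(x)-1<0$, and F1 and F2 give the dimensions.

Fix a small $r$. By Lemma \ref{lem:agmon}(3), solve the bag problem $D_tv=D_tf$ on the annulus between $\partial B_{r/2}(x)$ and $\partial B_x$. By \eqref{eq:agmon}, $\|v\|\leq C_r\|D_tf\|$. Let $\zeta$ vanish near $B_{r/2}(x)$ and equal $1$ outside $B_r(x)$. Then $D_t(f-\zeta v)$ is supported in $B_r(x)$ and has norm at most $C_r\|D_tf\|$. Lemma \ref{lem:disc}(1) gives
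\[
\|f\|_{B_r(x)}\leq C_re^{Ct\sqrt r}\|D_tf\|.
\]
By \eqref{eq:agmon}, the same bound holds on all of $B_x$. Since $r$ is arbitrary, the claim follows.
\end{proof}

\section{The low energy spectrum on complete surfaces}\label{sec:main}

\subsection{The interaction matrix}

Choose orthonormal bases of the kernels and cokernels in Theorem \ref{thm:model}. By \eqref{eq:agmon}, their norms outside $B_r(x)$ tend to zero for each fixed $r$. So we can choose $r_t\to0$, and multiply the basis elements by smooth cutoffs supported in $B_{r_t}(x)$, while changing them only by $o(1)$ in $L^2$. The resulting spinors define maps
\[
P:\R^{N_+}\to L^2(\Sp^+),\qquad Q:\R^{N_-}\to L^2(\Sp^-).
\]
We write $a=(a_p)\in\R^{N_+}$ and $b=(b_q)\in\R^{N_-}$, with $a_p\in\R^{k(p)}$ and $b_q\in\R^{|k(q)|}$. Components at the other zeros are understood to vanish. A weight acts on these vectors through its values at the zeros.

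\begin{lemma}\label{lem:grushin}
For large $t$, the map $(f,b)\mapsto(D_tf+Qb,P^*f)$ is bijective. For every weight $\psi$,
\begin{equation}\label{eq:grushin}
\|e^{t\psi}f\|+|e^{t\psi}b|\leq e^{o(t)}\big(\|e^{t\psi}(D_tf+Qb)\|+|e^{t\psi}P^*f|\big).
\end{equation}
\end{lemma}

\begin{proof}
First let $f$ be supported in the interior of $B_x$. We claim that
\begin{equation}\label{eq:local}
\|f\|+|b_x|\leq e^{o(t)}\big(\|D_tf+Qb_x\|+|(P^*f)_x|\big).
\end{equation}
At an antivortex, pairing with the local cokernel gives $|b_x|\leq2\|D_tf+Qb_x\|$. At a vortex, $P^*$ is almost isometric on the local kernel. In all cases \eqref{eq:local} then follows from Theorem \ref{thm:model}.

Fix a small $\delta>0$, and let $O_x(s)$ be the $d_\Phi$-ball of radius $s$ about $x$. Choose a $1$-Lipschitz function $\Theta:\R\to\R$ that is constant on each interval $[\psi(x)-\delta,\psi(x)+\delta]$, for $x\in\cZ$, and satisfies $|\Theta(s)-s|\leq2\delta\#\cZ$. Put
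\[
\varphi=(1-2\delta)\,\Theta\circ\psi+\delta\min\big\{(d_\Phi(\cdot,\cZ)-\delta/4)_+,\ \delta/4\big\}.
\]
Then $|\rd\varphi|\leq(1-\delta)|\Phi|$ and $|\varphi-\psi|\leq C\delta$. The function $\varphi-\varphi(x)$ vanishes on $O_x(\delta/4)$, is nonnegative on $O_x(\delta)$, and equals $\delta^2/4$ on $O_x(\delta)\setminus O_x(\delta/2)$.

Let $f$ be smooth and compactly supported, and write $E=\|e^{t\varphi}(D_tf+Qb)\|+|e^{t\varphi}P^*f|$. Since $r_t\to0$, inequality \eqref{eq:agmon} gives
\[
\|e^{t\varphi}f\|\leq C_\delta\Big(E+\sum_xe^{t\varphi(x)}\|f\|_{O_x(\delta/4)}\Big).
\]
Apply \eqref{eq:local} to $\zeta_xf$, where $\zeta_x$ is supported in $O_x(\delta)$ and equals $1$ on $O_x(\delta/2)$. This gives
\[
e^{t\varphi(x)}\big(\|f\|_{O_x(\delta/4)}+|b_x|\big)\leq e^{o(t)}\big(E+e^{-t\delta^2/4}\|e^{t\varphi}f\|\big).
\]
The last term can be absorbed, so \eqref{eq:grushin} holds for $\varphi$. Since $\delta$ is arbitrary, it holds for $\psi$. It extends to the domain of $D_t$ by density. By duality the adjoint map satisfies the same estimate, and bijectivity follows.
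\end{proof}

For $a\in\R^{N_+}$, let $f_a$ and $M_ta\in\R^{N_-}$ be the unique solution of
\begin{equation}\label{eq:fa}
D_tf_a=-QM_ta,\qquad P^*f_a=a.
\end{equation}
We call $M_t$ the \emph{interaction matrix}. Integration by parts shows that the interaction matrix of $D_t^*$ is its transpose. Applying \eqref{eq:grushin} with a truncation of $d_\Phi(p,\cdot)$ bounds the blocks of $M_t$:
\begin{equation}\label{eq:entries}
|(M_t)_{qp}|\leq e^{-td_\Phi(p,q)+o(t)}.
\end{equation}

\begin{lemma}\label{lem:compare}
For large $t$, $D_t$ is Fredholm of index $N_+-N_-$. The lowest $N_+$ min-max values of $(D_t^*D_t)^{1/2}$ agree, up to factors $e^{o(t)}$, with the eigenvalues of $(M_t^{\mathsf T}M_t)^{1/2}$. The next one is at least $e^{-o(t)}$.
\end{lemma}

\begin{proof}
The index statement follows from the bijectivity in Lemma \ref{lem:grushin}. The last statement is \eqref{eq:grushin} on $\ker P^*$, which has codimension $N_+$.

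Since $\|D_tf_a\|\leq C|M_ta|$ and $|a|\leq C\|f_a\|$, the $i$th min-max value is at most a constant times the $i$th eigenvalue. In particular, it is exponentially small. Conversely, given $f$, put $a=P^*f$ and apply \eqref{eq:grushin} to $(f-f_a,-M_ta)$. We get
\[
|M_ta|\leq e^{o(t)}\|D_tf\|,\qquad\|f\|\leq e^{o(t)}\big(|a|+\|D_tf\|\big).
\]
On the span of the first $i$ eigenspinors of $D_t^*D_t$, the second inequality gives $\|f\|\leq e^{o(t)}|a|$. The first one then gives the reverse comparison.
\end{proof}

\subsection{Logarithmic limits}

In this subsection $t\to\infty$ along a sequence, and we pass to subsequences freely. Let $a=a(t)$ satisfy $|a|\leq1$, and put $f=f_a$ and $b=M_ta$. Fix $R>0$, and let
\[
u_t=\max\big(\tfrac1t\log|f|,\ -R\big).
\]

\begin{lemma}\label{lem:limit}
Along a subsequence, $u_t$ converges weakly in $L^2_{1,\rm loc}(X\setminus\cZ)$ to a weight $u$, which equals $-R$ outside a compact set. Moreover:
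\begin{enumerate}
\item $|f|\leq e^{tu+o(t)}$, locally uniformly away from the antivortices.
\item $u(p)\geq\limsup\frac1t\log|a_p|$ at each vortex.
\item If $\psi\leq R$ is a weight and $|e^{t\psi}a|\leq1$, then $u\leq-\psi$.
\item For each $x\in\cZ$ there are arbitrarily small $r$ such that $u_t\to u$ uniformly on $\partial B_r(x)$, along a further subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:grushin} and \eqref{eq:pointwise} with truncations of $d_\Phi(\cdot,\cZ)$. They show that $|f|\leq e^{-td_\Phi(\cdot,\cZ)+o(t)}$, locally uniformly away from the antivortices. Fix a domain $S$ whose interior contains $\{d_\Phi(\cdot,\cZ)\leq R+2\}$. For large $t$ we have $|f|<e^{-(R+1)t}$ near $\partial S$.

Where $f\neq0$, write $\nabla f=(\rd\rho+i\vartheta)f$, with $\rho=\log|f|$ and $\vartheta$ a real $1$-form. Then $i\,\rd\vartheta$ is the curvature of $\Sp^+$, so $\rd\vartheta$ is bounded on $S$. With $\beta$ as in \eqref{eq:beta}, the equation $D_tf=0$ reads
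\begin{equation}\label{eq:polar}
\rd\rho+*\vartheta=-t\beta,\qquad|\beta|=|\Phi|.
\end{equation}
It holds outside the discs $B_{r_t}(q)$. Differentiating \eqref{eq:beta}, and using that $A$ is conjugate linear, gives $\nabla\beta=-2\vartheta\otimes*\beta+O(|\nabla\Phi|)$. Hence $\rd{*\beta}=2\vartheta\wedge\beta+O(1)$ on $S$. Taking the wedge product of $\vartheta$ with \eqref{eq:polar}, we find
\begin{equation}\label{eq:energy}
|\vartheta|^2\,\mathrm{vol}=\rd\rho\wedge\vartheta-\tfrac t2\,\rd{*\beta}+O(t).
\end{equation}

Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-R-1]$ and to $1$ on $[-R,\infty)$. Let $G(s)=\int_{-\infty}^s\eta^2$, so that $G(s)\leq(R+2)\eta(s)$ for $s\leq1$. We evaluate both functions at $\rho/t$. They then vanish near the zeros of $f$ and near $\partial S$.

Let $\zeta:S\to[0,1]$ be smooth and vanish near $\cZ$, and put $I=\|\zeta\eta\vartheta\|$. For large $t$ we have $\rho\leq t$ on the support of $\zeta$. Multiply \eqref{eq:energy} by $\zeta^2\eta^2$ and integrate by parts. The first term gives
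\[
t\int\zeta^2\,\rd G\wedge\vartheta=-t\int G\,\big(2\zeta\,\rd\zeta\wedge\vartheta+\zeta^2\rd\vartheta\big)\leq Ct\|\rd\zeta\|\,I+Ct.
\]
For the second term we use $|\rd\rho|\leq|\vartheta|+Ct$, and get
\[
\frac t2\int\rd(\zeta^2\eta^2)\wedge*\beta\leq Ct\int|\rd\zeta|+C\int\zeta^2\eta\,|\eta'|\,|\rd\rho|\leq C_\zeta t+CI.
\]
Thus $I^2\leq Ct\|\rd\zeta\|I+CI+C_\zeta t$, with $C$ independent of $\zeta$. It follows that $\limsup I/t\leq C\|\rd\zeta\|$.

Points have zero capacity in dimension two. So $\zeta$ can be chosen equal to $1$ on any given compact $K\subset S\setminus\cZ$, with $\|\rd\zeta\|$ arbitrarily small. Therefore $\|\eta\vartheta\|_K=o(t)$. By \eqref{eq:polar},
\[
|\rd u_t|\leq|\Phi|+\eta|\vartheta|/t.
\]
Hence $u_t$ subconverges weakly in $L^2_{1,\rm loc}(X\setminus\cZ)$, and strongly in $L^2_{\rm loc}$, to a function $u$ with $|\rd u|\leq|\Phi|$. This function extends across $\cZ$ to a weight, which equals $-R$ outside $S$.

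Away from the antivortices the $u_t$ are locally uniformly bounded, so they converge to $u$ in $L^1_{\rm loc}$ there. Now Lemma \ref{lem:disc}(2) gives (1). Statement (2) follows from (1) and $|a_p|\leq C\|f\|_{B_{r_t}(p)}$. Statement (3) follows from \eqref{eq:grushin} and \eqref{eq:pointwise}. Finally, on any fixed annulus about $x$, the one-dimensional Sobolev inequality gives
\[
\int\sup_{\partial B_r(x)}|u_t-u|^2\,\rd r\leq C\|u_t-u\|_{L^2}\|u_t-u\|_{L^2_1}\to0,
\]
which proves (4).
\end{proof}

The next lemma shows that $f$ can be concentrated in a region only if that region carries enough degree.

\begin{lemma}\label{lem:count}
Let $\psi$ be a weight, and let $U$ be a domain containing at least one zero. Suppose that:
\begin{enumerate}
\item each $x\in\cZ\cap U$ satisfies $u(x)>-R$ and $(u+\psi)(x)>\sup_{\partial U}(u+\psi)$;
\item each antivortex $q\in U$ satisfies $\limsup\frac1t\log|b_q|<u(q)$.
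\end{enumerate}
Then $k(U)\geq\chi(U)+\odd(U)$.
\end{lemma}

\begin{proof}
We modify $f$ to obtain a spinor to which F2 applies. Choose $c>0$ such that all the strict inequalities above hold with margin $4c$. Choose a collar of $\partial U$, free of zeros, on which $u+\psi<\sup_{\partial U}(u+\psi)+c$. Around each $x\in\cZ\cap U$ take a small circle $\partial B_r(x)$ as in Lemma \ref{lem:limit}(4). If the radii are small enough, then for large $t$,
\begin{equation}\label{eq:lower}
|f|\geq e^{t(u(x)-c)}\quad\text{on }\partial B_r(x).
\end{equation}

Let $\zeta$ be supported in the collar and equal to $1$ near $\partial U$. Let $S$ be $U$ with the open discs $B_{r/2}(x)$ removed. By Lemma \ref{lem:agmon}(3), we can solve the bag problem $D_tv=\cl(\rd\zeta)f$ on $S$. (If $\partial U=\emptyset$, then $\zeta=0$ and $v=0$.) The spinor
\[
F_0=(1-\zeta)f+v
\]
solves $D_tF_0=0$ on $S$ and satisfies the bag condition on $\partial U$. Lemmas \ref{lem:limit}(1) and \ref{lem:agmon}(3) give
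\[
\|e^{t\psi}v\|\leq\exp\big(t\sup_{\partial U}(u+\psi)+ct+o(t)\big).
\]
By \eqref{eq:pointwise}, $|v|\leq e^{t(u(x)-2c)}$ on $\partial B_r(x)$ if the radii are small.

For an antivortex $q\in U$, choose a boundary condition of Maslov index $-1$ on $B_q$. By F1 and F2, $D_t$ is bijective with this condition. Solve $D_tv_q=Qb_q$ and put $F_q=f+v_q$, so that $D_tF_q=0$ on $B_q$. Lemma \ref{lem:disc}(1) on $B_{2r}(q)$, together with \eqref{eq:pointwise}, gives
\[
|v_q|\leq e^{Ct\sqrt r+o(t)}|b_q|\leq e^{t(u(q)-2c)}\quad\text{on }\partial B_r(q),
\]
again for small $r$. At the other zeros $x\in U$, put $F_x=f$.

Fix a large $t$. By \eqref{eq:lower}, both $F_0$ and $F_x$ differ from $f$ by less than $|f|/2$ on a thin annulus about $\partial B_r(x)$. Interpolate between them across this annulus. We obtain a smooth spinor $F$ on $U$ that does not vanish on the annuli, solves $D_tF=0$ elsewhere, and satisfies the bag condition. So $|\D F|\leq K|F|$ for some $K$. Since $F$ must vanish somewhere on each odd circle, F2 and \eqref{eq:maslov} give $k(U)-\chi(U)\geq\odd(U)$.
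\end{proof}

\subsection{The main theorem}

For $0\leq j\leq n$, a \emph{$j$-matching} is a family of integers $\pi_{pq}\geq0$ with total $j$, such that
\begin{equation}\label{eq:capacity}
\sum_q\pi_{pq}\leq k(p),\qquad\sum_p\pi_{pq}\leq|k(q)|.
\end{equation}
Let $W_j$ be the minimum of $\sum\pi_{pq}d_\Phi(p,q)$ over all $j$-matchings, and let $\ell_j=W_j-W_{j-1}$. The polytopes cut out by \eqref{eq:capacity}, with or without a prescribed integer total, have integer vertices. Hence $W_j$ is convex in $j$, and $0<\ell_1\leq\dots\leq\ell_n$.

Let $\Gamma_j\subset X$ be the union of all minimizing geodesics from $p$ to $q$, over all pairs that occur in some optimal $j$-matching. We call $\Gamma_j$ \emph{acyclic} if it contains no simple closed curve.

\begin{theorem}\label{thm:main}
Assume B1 and B2. For large $t$, the operator $D_t$ is Fredholm of index $N_+-N_-$, and the following hold.
\begin{enumerate}
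\item There is $\gamma(t)=e^{-o(t)}$ such that the spectrum of $H_t$ in $(-\gamma(t),\gamma(t))$ consists of exactly $N_++N_-$ eigenvalues, counted with multiplicity. They are $\pm\lambda_1,\dots,\pm\lambda_n$, with $\lambda_1\geq\dots\geq\lambda_n\geq0$, and $|N_+-N_-|$ further zeros.
\item For $1\leq j\leq n$, we have $\lambda_1\cdots\lambda_j\leq e^{-tW_j+o(t)}$.
\item If $\Gamma_1,\dots,\Gamma_n$ are acyclic, then $\lambda_j=e^{-t\ell_j+o(t)}$ for every $j$.
\item If $N_+=N_-$ and $\Gamma_n$ lies in a simply connected open subset of $X$, then
\[
\lambda_1\cdots\lambda_n=e^{-tW_n+o(t)}.
\]
\item If $X$ is simply connected and $n\geq1$, then $\lambda_n\geq e^{-t\Delta-o(t)}$, where $\Delta=\max_{p,q}d_\Phi(p,q)$.
\end{enumerate}
In each of the cases (3)--(5), $\dim\ker H_t=|N_+-N_-|$ for all large $t$.
\end{theorem}

\begin{proof}
The index formula and (1) follow from Lemma \ref{lem:compare}, its dual, and \eqref{eq:entries}. We also get $\lambda_j=e^{o(t)}\sigma_j(M_t)$, where $\sigma_j$ denotes the $j$th largest singular value. The product $\sigma_1\cdots\sigma_j$ is at most a constant times the largest $j\times j$ minor. Each term in the expansion of such a minor corresponds to a $j$-matching, so \eqref{eq:entries} gives (2).

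\smallskip
\emph{Step 1: The choice of weight.} Set $\ell_{n+1}=\infty$. Fix $j\geq1$ with $\ell_j<\ell_{j+1}$, and fix $L\in(\ell_j,\ell_{j+1})$. Minimize $\sum\pi_{pq}(d_\Phi(p,q)-L)$ over real $\pi\geq0$ satisfying \eqref{eq:capacity}. The minimizers are the convex combinations of the optimal $j$-matchings.

Every linear program with an optimal solution has a strictly complementary pair of primal and dual optimal solutions \cite{GT}. Here this gives a minimizer $\pi$ and numbers $\psi_p\geq0$, $\psi_q\leq L$, with the following properties.
\begin{itemize}
\item We have $\psi_q-\psi_p\leq d_\Phi(p,q)$, with equality exactly when $\pi_{pq}>0$. We call such pairs, and their minimizing geodesics, \emph{tight}. The tight geodesics make up $\Gamma_j$.
\item Call a zero \emph{saturated} if its inequality in \eqref{eq:capacity} is an equality for $\pi$. Unsaturated vortices have $\psi_p=0$, and unsaturated antivortices have $\psi_q=L$.
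\end{itemize}
Define the weight
\[
\psi(x)=\max\big\{0,\ \max_q(\psi_q-d_\Phi(q,x))\big\}\in[0,L].
\]
Every vortex or antivortex is unsaturated or belongs to a tight pair. It follows that $\psi(p)=\psi_p$ and $\psi(q)=\psi_q$.

Put $\widetilde M=e^{t\psi}M_te^{-t\psi}$. By \eqref{eq:entries}, its blocks at pairs that are not tight are exponentially small. Let $\mathcal G$ be a union of components of the bipartite graph of tight pairs, all of whose vortices are saturated. Under the hypothesis of (3) or of (4), we will prove that
\begin{equation}\label{eq:claim}
|\widetilde Ma'|\geq e^{-o(t)}|a'|\quad\text{for all $a'$ supported on the vortices of }\mathcal G.
\end{equation}

\smallskip
\emph{Step 2: The contact set.} Suppose that \eqref{eq:claim} fails. Then along a sequence there are vectors $a$, supported on $\mathcal G$, with $|e^{t\psi}a|=1$ and $|e^{t\psi}M_ta|\leq e^{-ct}$. Take $R>L$, and let $u$ be as in Lemma \ref{lem:limit}. The weight
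\[
\psi'=\min\big\{R,\ \min_{p\in\mathcal G}(\psi_p+d_\Phi(p,\cdot))\big\}
\]
satisfies $\psi'\geq\psi$, with equality at the vortices of $\mathcal G$. By Lemma \ref{lem:limit}(3), $u\leq-\psi'\leq-\psi$. By Lemma \ref{lem:limit}(2), the compact set
\[
\cC=\{u+\psi=0\}
\]
contains a vortex.

Let $x\in\cC$. Then $\psi(x)=\psi'(x)=\psi_p+d_\Phi(p,x)$ for some $p\in\mathcal G$. If $\psi(x)=0$, then $x=p$. Otherwise $\psi(x)=\psi_q-d_\Phi(q,x)$ for some $q$. In that case $(p,q)$ is tight and $x$ lies on a tight geodesic from $p$ to $q$; if $x$ is a vortex, then $(x,q)$ is tight too. We conclude that $\cC\subset\Gamma_j$ and that every vortex in $\cC$ is saturated.

Along a tight geodesic, $\psi$ increases at unit speed. Since $u$ is $1$-Lipschitz,
\begin{equation}\label{eq:monotone}
u+\psi\ \text{ is nondecreasing along every tight geodesic.}
\end{equation}
Finally, Lemma \ref{lem:count} applies to every domain $U$ with $\emptyset\neq\cZ\cap U\subset\cC$ and $\partial U\cap\cC=\emptyset$. Indeed, on $\cC$ we have $u=-\psi>-R$, and $|b_q|\leq e^{-t(\psi_q+c)}$. So every such domain satisfies
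\begin{equation}\label{eq:obstruction}
k(U)\geq\chi(U)+\odd(U).
\end{equation}

\smallskip
\emph{Step 3: Proof of (3).} If $\Gamma_j$ is acyclic, then each tight pair has only one minimizing geodesic, and any two of these have connected or empty intersection. So $\Gamma_j$ is a finite forest. By \eqref{eq:monotone}, $\cC$ meets each tight geodesic in a terminal segment or not at all. Hence $\cC$ is a finite forest too.

Take a component of $\cC$ that contains a vortex. Let $U$ be a closed disc neighborhood of it that meets no other point of $\cC\cup\cZ$. The vortices in $U$ are saturated, and by \eqref{eq:monotone} all their partners lie in $U$. Thus $k(U)\leq0$, which contradicts \eqref{eq:obstruction}. This proves \eqref{eq:claim}. By duality, the same bound holds for $\widetilde M^{\mathsf T}$ on components whose antivortices are all saturated.

Every component of the graph is of one of these two kinds. Otherwise a path of tight pairs would join an unsaturated vortex to an unsaturated antivortex. Alternately adding and subtracting a small $\epsilon$ along it would give a minimizer of total $j+\epsilon$, which is impossible.

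It follows that the block of $\widetilde M$ belonging to a component has as many singular values of size at least $e^{-o(t)}$ as the total of $\pi$ on that component. These totals add up to $j$, and the entries outside these blocks are exponentially small. Therefore
\[
e^{-o(t)}\leq\sigma_j(\widetilde M)\leq e^{tL}\sigma_j(M_t).
\]
Letting $L\downarrow\ell_j$ gives $\lambda_j\geq e^{-t\ell_j-o(t)}$ whenever $\ell_j<\ell_{j+1}$. As the $\lambda_j$ are ordered, this bound holds for all $j$. Together with (2) for $j=n$, it forces equality for every $j$.

\smallskip
\emph{Step 4: Proof of (4).} Take $j=n$. All vortices and antivortices are saturated, and we let $\mathcal G$ be the whole graph. Let $\Omega\supset\Gamma_n$ be open and simply connected, so that it is a plane or a sphere. Suppose that \eqref{eq:claim} fails.

For small $\delta>0$, the open set $\{u+\psi>-\delta\}$ lies in $\Omega$ and contains no zero outside $\cC$. Let $O$ be a component of it that contains a vortex. Choose a domain $U\subset O$ whose interior contains the compact set $\cC\cap O$. If $\partial U=\emptyset$, then $U$ is a sphere with $k(U)=0$, contradicting \eqref{eq:obstruction}.

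Otherwise $U$ has $m\geq1$ boundary circles, and $\chi(U)=2-m$. The complement of its interior in $\Omega$ has components $V_1,\dots,V_m$, of which we may assume that $V_1,\dots,V_{m-1}$ are discs. By \eqref{eq:monotone}, a tight geodesic that meets $U$ ends at a zero in $O$, and hence in $U$. So a tight geodesic that ends in $V_i$ lies entirely in $V_i$. Since all antivortices are saturated, $k(V_i)\geq0$.

For each $i<m$, either $k(V_i)\geq1$, or $k(V_i)=0$ and $\partial V_i$ is odd. Since $k(U)+\sum k(V_i)=0$, we obtain
\[
\odd(U)-k(U)\geq m-1=1-\chi(U).
\]
This contradicts \eqref{eq:obstruction}. So \eqref{eq:claim} holds, and $|\det\widetilde M|\geq e^{-o(t)}$. Moreover,
\[
\sum_q|k(q)|\psi_q-\sum_pk(p)\psi_p=\sum\pi_{pq}d_\Phi(p,q)=W_n,
\]
so $\det M_t=e^{-tW_n}\det\widetilde M$. With (2), this proves (4).

\smallskip
\emph{Step 5: Proof of (5).} By duality, assume $N_+\leq N_-$. If (5) fails, then along a sequence there are unit vectors $a$ with $|M_ta|\leq e^{-t(\Delta+c)}$. Take $R$ larger than the $d_\Phi$-diameter of $\cZ$. By Lemma \ref{lem:limit}(2), $u(p)\geq0$ at some vortex. Hence $u>-R$ on $\cZ$, and $u(q)\geq-\Delta$ at each antivortex.

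Let $U=X$ if $X$ is a sphere. Otherwise let $U$ be a disc containing $\cZ$, so large that $u=-R$ on $\partial U$. Lemma \ref{lem:count} with $\psi=0$ gives $N_+-N_-=k(U)\geq1$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Generic fields}

The hypothesis of Theorem \ref{thm:main}(3) can be achieved by perturbing only the modulus of $\Phi$.

Let $K=\{d_\Phi(\cdot,\cZ)\leq2\operatorname{diam}_{d_\Phi}\cZ\}$. Choose smooth functions $\eta_i:X\to[0,1]$, for $i\in\mathbb N$, that are supported in a fixed compact set and separate the finite measures on $K$. Choose $\epsilon_i>0$ with $\sum\epsilon_i\leq1$, decreasing so fast that
\[
\Phi_s=\Big(1+\sum s_i\eta_i\Big)\Phi,\qquad s\in\prod_i[0,\epsilon_i],
\]
is smooth and as $C^\infty$-close to $\Phi$ as we wish. We give the parameter space the product of the uniform probability measures.

\begin{proposition}\label{prop:generic}
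For almost every $s$, all the sets $\Gamma_j$ of $\Phi_s$ are acyclic. Consequently, $\lambda_j=e^{-t\ell_j+o(t)}$ for all $j$, and $D_t$ is injective or surjective for all large $t$.
\end{proposition}

\begin{proof}
Call a system of $j$ minimizing geodesics that realizes $W_j(s)$ a \emph{minimal connection}. It lies in $K$, because $d_\Phi\leq d_{\Phi_s}\leq2d_\Phi$. Let $\mathfrak m$ be its $d_\Phi$-length measure, counted with multiplicity.

The function $W_j(s)$ is a minimum of affine functions, so it is concave. By Fubini's theorem, all its partial derivatives exist at almost every $s$. At such a point, $\int\eta_i\,\rd\mathfrak m=\partial W_j/\partial s_i$ for every minimal connection. Hence all minimal connections have the same measure $\mathfrak m$, and $\Gamma_j$ is the image of any one of them.

Suppose two geodesics of this connection meet outside $\cZ$. Exchanging their tails gives another minimal connection, whose curves must be smooth at the meeting point. So the two geodesics agree, with orientation, between the adjacent zeros. Thus $\Gamma_j$ is a finite oriented graph carrying a positive integer flow.

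If this graph had a cycle, we could add or subtract a unit flow around it. This gives two nonnegative integer flows whose average length is $W_j(s)$. Each splits into $j$ paths forming a $j$-matching, and possibly some loops, so each has length at least $W_j(s)$. Both are therefore minimal connections. They have different measures, a contradiction.
\end{proof}

\subsection{Homogeneous zeros}

We now recover the gap of \cite[Theorem 3.4]{N}, with arbitrary homogeneous leading terms and with exponentially small low eigenvalues.

\begin{corollary}\label{cor:gap}
Assume B1 and B2. Suppose that at each $x\in\cZ$ the leading Taylor term $\phi_x$ of $\Phi$, of degree $m(x)$, has an isolated zero. Let $\tau_x=t^{1/(m(x)+1)}$ and $\tau=\min_x\tau_x$. Then the distance from zero to the rest of the spectrum in Theorem \ref{thm:main}(1) lies between $c\tau$ and $C\tau$.
\end{corollary}

\begin{proof}
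The field $\phi_x$ on the flat plane satisfies B1 and B2, with $n=0$. By Theorem \ref{thm:main}(1) and scaling, its Jackiw--Rossi operator has a kernel of dimension $|k(x)|$ for every $t>0$.

Put $N=N_++N_-$. If the lower bound fails, then along a sequence there are $N+1$ orthonormal, compactly supported spinors with $\|H_t\Psi\|=o(\tau)$. For large $r$, let $\zeta$ vanish on each $B_{r/\tau_x}(x)$ and equal $1$ outside the doubled discs, with $|\rd\zeta|\leq C\tau_x/r$ near $x$. On the support of $\zeta$, for large $t$,
\[
\frac{|\nabla\Phi|}{|\Phi|^2}+\frac{|\rd\zeta|}{|\Phi|}\leq\frac{Ct}{r^2},\qquad t|\Phi|\geq c\tau.
\]
Inequality \eqref{eq:mult} and its dual, with $\omega=\zeta^2/|\Phi|$, give $\|\zeta\Psi\|^2\leq Cr^{-2}+o(1)$.

Now rescale by $\tau_x$ around each zero, preserving $L^2$ norms. The operator $H_t/\tau_x$ converges locally to the model operator of $\phi_x$. By elliptic estimates, the rescaled spinors subconverge in $L^2_{\rm loc}$ to zero modes of the models. The estimate above shows that no mass is lost. We obtain $N+1$ orthonormal vectors in a space of dimension $N$, which is impossible.

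For the upper bound, use $N+1$ disjointly supported test spinors at scale $1/\tau$, near a zero of maximal order.
\end{proof}

\subsection{Two limits of the main theorem}

\begin{example}[Cancellation]
Let $\Sp^+$ be trivial and $\Sp^-=T^*X$, with complex structure $*$. Any $1$-form can serve as $\Phi$, and $k$ is then its Poincar\'e--Hopf index. For $\Phi=\rd h$ and real functions $f_1,f_2$,
\[
D_t(f_1+if_2)=e^{-th}\rd(e^{th}f_1)+*\,e^{th}\rd(e^{-th}f_2).
\]
This is Witten's deformation of the de Rham operator.

On the torus, take $h=\cos x+\cos y$. Then $N_+=N_-=2$, and both $e^{-th}$ and $ie^{th}$ lie in $\ker D_t$. So $\lambda_1=\lambda_2=0$ for all large $t$. Thus the topological hypotheses cannot be dropped from any of (3), (4), and (5).

On the sphere, take a Morse function with two minima, one saddle $q$, and one maximum $p$. By \cite{LNV}, $\lambda_1=e^{-t\ell+o(t)}$, where $\ell$ is the height of $q$ above the higher minimum. On the other hand $\ell_1\leq h(p)-h(q)$, which can be smaller than $\ell$. So (3) can fail without acyclicity in genus zero, and (4) needs $N_+=N_-$.
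\end{example}

The last result shows that the gap in Corollary \ref{cor:gap} does not extend to all isolated zeros of finite order.

\begin{proposition}\label{prop:nogap}
On the flat plane, let $\Phi=(x+iy^2)^2$. Then B1 and B2 hold, and $N_+=N_-=0$. Nevertheless, for all large $t$,
\[
e^{-o(t)}\leq\operatorname{dist}\big(0,\operatorname{Spec}H_t\big)\leq e^{-ct^{1/6}}.
\]
\end{proposition}

\begin{proof}
B1 and B2 are immediate. The degree is zero because $x+iy^2$ takes values in a half-plane. The lower bound is Theorem \ref{thm:main}(1).

For the upper bound we compare $\Phi$ with a field of degree two. Let $r=\epsilon t^{-1/6}$, with $\epsilon$ small. Fix a smooth odd function $s_0$ with $0<s_0(y)\leq y^2$ for $y>0$, and $s_0(y)=y^2$ for $y\geq\frac12$. Put
\[
\Phi'=\big(x+ir^2s_0(y/r)\big)^2,
\]
and let $D_t'$ be the corresponding operator. Note that $\Phi'=\Phi$ for $y\geq r/2$.

The bag problem for $D_t'$ on the unit disc has index $2$, so it has a nonzero solution. On $\{\frac14\leq|z|\leq1\}$, the field $\Phi'$ is bounded in $C^1$ and bounded away from zero, uniformly in $t$. By \eqref{eq:agmon}, the solution is exponentially small near the boundary. Cutting it off gives a compactly supported $f$ with $\|f\|=1$ and $\|D_t'f\|\leq e^{-ct}$.

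We show that $f$ is small near the $x$-axis. For compactly supported $v=v_1+iv_2$, integration by parts gives
\[
\|(\partial_x+i\partial_y)v+tx^2\bar v\|^2=\|\partial_yv\|^2+\|(\partial_x+tx^2)v_1\|^2+\|(\partial_x-tx^2)v_2\|^2.
\]
On the line, $\|(\partial_x\pm x^2)w\|^2=\|w'\|^2+\int(x^4\mp2x)w^2$. This form has discrete spectrum, and it has no kernel because $e^{\mp x^3/3}\notin L^2$. So it is at least $c\|(1+x^2)w\|^2$. By scaling,
\[
\|(\partial_x+i\partial_y)v+tx^2\bar v\|\geq c\,\|(t^{1/3}+tx^2)v\|.
\]
For $|y|\leq2r$ we have $t|\Phi'-x^2|\leq C\epsilon^2(t^{1/3}+tx^2)$. So for small $\epsilon$ there is $c_1>0$ such that
\[
\|D_t'v\|\geq2c_1t^{1/3}\|v\|\quad\text{whenever $v$ is supported in }\{|y|\leq2r\}.
\]
Apply this to $v=e^\varphi\zeta(y)f$. Here $\varphi=c_1t^{1/3}(\frac32r-|y|)_+$, and $\zeta$ is supported in $|y|\leq2r$ and equals $1$ for $|y|\leq\frac32r$. We get
\[
c_1t^{1/3}\|v\|\leq e^{\max\varphi}e^{-ct}+C/r.
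\]
Hence $\|v\|\leq1$ for large $t$, and $\|f\|_{\{|y|\leq r\}}\leq e^{-c_1\epsilon t^{1/6}/2}$.

The map $f(x,y)\mapsto\overline{f(x,-y)}$ commutes with $D_t'$. So we may assume that $f$ has norm at least $\frac12$ on $\{y\geq r\}$. Cut $f$ off between $y=r/2$ and $y=r$. The result $f_+$ is supported where $\Phi'=\Phi$, and it satisfies $\|D_tf_+\|\leq e^{-c't^{1/6}}\|f_+\|$.
\end{proof}

We do not know the optimal size of $\gamma(t)$ in Theorem \ref{thm:main}(1) for general smooth fields, and we have not computed the subexponential prefactors of the $\lambda_j$.

\end{document}
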